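# Multiplicative Rewards via Optimal Stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baier, Chatterjee, Meggendorfer, and Piribauer (LICS 2025) showed how to compute the expected lim sup and lim inf of a product of rewards in Markov chains (MCs) and Markov decision processes (MDPs). We give a short proof of their main results. The optimal values are the least solution of a system of linear inequalities on the unmodified model, by a supermartingale argument that covers both objectives, both models, and all causes of divergence. It also lowers the bound for the multiplicative stochastic shortest path problem from polynomial space to polynomial time.

One clause of the original MDP theorem is false: an infinite lim sup value need not be attained by a memoryless deterministic scheduler. We give a counterexample and prove the clause for finite values. All other clauses are proved in full.

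## I. Introduction

A Markov decision process describes a system in which a scheduler picks actions and chance picks their outcomes. If each state rescales some quantity, such as a capital or a population, the outcome of a run is a product of rewards. This product need not converge, so one maximizes the expectation of its lim sup or of its lim inf.

*End components.* Baier, Chatterjee, Meggendorfer, and Piribauer [3] solve this problem by eliminating recurrent behavior. They sort end components by logarithmic mean payoff and split those of mean payoff zero into gambling and non-gambling ones. They locate the latter by equality tests on succinctly represented integers, and remove them by an iterated spider construction. After a separate analysis of the lim inf, a linear program is justified on the transformed MDP by value iteration.

*Stopping.* We leave the MDP as it is and mark certain states, called *anchors*, from which a scheduler can keep the product collected so far. Doing so amounts to stopping. The value turns out to be the least non-negative function that is at least $1$ on the anchors and cannot be improved in one step. Each way of obtaining the value $\infty$ simply makes these constraints infeasible.

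*Infinite values.* The same viewpoint reveals an error in [3]: a scheduler may gain from stopping later and later, yet get nothing if it never stops.

**Example I.1.** The initial state $s$ has reward $1$ and two actions.

- *quit* leads to an absorbing state with reward $1$.
- *bet* leads with probability $\frac12$ to a state with reward $3$ that returns to $s$, and otherwise to an absorbing state with reward $\frac12$.

In the last state the product tends to $0$. Thus always quitting yields $1$ and always betting yields $0$. These are the only memoryless deterministic (MD) schedulers. Betting $n$ times and then quitting yields $(3/2)^n$. So both optimal values are $\infty$, while no MD-scheduler achieves more than $1$.

### Contribution

We reprove the two main results of [3], Theorems III.1 and IV.1, keeping their numbering.

1. All complexity bounds follow from one characterization of the values (Theorem IV.4) and its proof. We need no gambling/non-gambling classification, equality test, spider construction, or value iteration.
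2. Item 3 of [3, Thm. IV.1] asserts that the lim sup value is always attained by an MD-scheduler. Example I.1 refutes this. We add the hypothesis that the value is finite, which item 4 already has. No other claim is weakened.
3. The proof of the threshold bound in [3] guesses an MD-scheduler, and so fails on Example I.1 with threshold $2$. We prove the bound for both objectives by guessing anchors.
4. We solve the multiplicative stochastic shortest path problem in polynomial time.

### Related Work

The closest work is [3], and we know of no other proof of its theorems. From it we keep the reduction of logarithmic mean payoff to integer comparison and the enumeration of MD-schedulers in polynomial space. Our linear program has the same one-step constraints as the one applied there after pre-processing.

Denardo and Rothblum [7] use linear programming for optimal stopping with exponential utility. Bounding a value by an excessive function is the classical method of Dubins and Savage [8]. Chatterjee and Henzinger [6] reduce the lim sup and lim inf of individual state rewards to a stopping problem. Lemma IV.3 below is close to results of [2] on additive weights. We prove it directly, using a martingale built from the mean-payoff inequalities as in the work of Brázdil, Brožek, Etessami, and Kučera [5]. Our optimal scheduler adapts the usual one for maximal reachability [4].

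## II. Preliminaries

An *MDP* $\mathcal M=(S,A,\Delta)$ has finitely many states and actions. Each state $s$ has a non-empty set $A(s)$ of enabled actions, and each $\alpha\in A(s)$ has a distribution $\Delta(s,\alpha,\cdot)$ on $S$. A *transition* is a triple $(s,\alpha,t)$ with $\Delta(s,\alpha,t)>0$, and a *path* $s_0\alpha_0s_1\alpha_1\ldots$ is a sequence of consecutive transitions. A state is *absorbing* if it is its own only successor. A *Markov chain* has one action per state.

We delete all states that are unreachable from the initial state $\hat s$. In algorithmic statements, all data are rational and encoded in binary.

An *end component* (EC) is a non-empty set of states, each with a non-empty set of its actions, that is closed and strongly connected under these actions. A *BSCC* is an EC with one action per state. Every state $s$ of an EC $E$ lies in a BSCC within $E$. Indeed, choose any action of $E$ at $s$, choose elsewhere the first action of a shortest path to $s$ in $E$, and keep the states reachable from $s$.

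*Schedulers.* A scheduler $\sigma$ maps finite paths to distributions over enabled actions. It is *MD* if it always uses the same action $\sigma(s)$ in state $s$. Expectation under $\sigma$ from $s$ is written $\mathbb E^\sigma_s$.

### Objectives

Fix rewards $r\colon S\to\mathbb R_{>0}$. The *product* of a path $s_0\alpha_0\ldots s_n$ is $P_n=\prod_{k<n}r(s_k)$. Put
$$\overline{\mathrm{MR}}=\limsup_n P_n,\qquad \underline{\mathrm{MR}}=\liminf_n P_n .$$
Throughout, $X$ is either of these objectives and $v(s)=\sup_\sigma\mathbb E^\sigma_s[X]$ is its *value*. With the convention $0\cdot\infty=0$, write
$$L_\alpha x(s)=r(s)\sum_t\Delta(s,\alpha,t)\,x(t).$$
A scheduler may play $\alpha$ and then continue with any scheduler from the successor. Hence
$$v(s)\ge L_\alpha v(s)\qquad\text{for all }\alpha\in A(s).\tag{1}$$
Likewise, the value $u(s)=\mathbb E^\sigma_s[X]$ of an MD-scheduler satisfies $u(s)=L_{\sigma(s)}u(s)$. Since $r>0$, we also have the following rule.

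**Propagation.** If $x\ge0$ and $x(s)\ge L_\alpha x(s)$, then each of the properties "$x=0$" and "$x<\infty$" passes from $s$ to all its $\alpha$-successors.

### Standard Facts

The *gain* of a BSCC $B$ with stationary distribution $\theta$ is $g(B)=\sum_s\theta(s)\log r(s)$. We use four textbook facts.

**(F1)** Under any scheduler, the transitions taken infinitely often are almost surely exactly those of an EC, called the *limit* of the path [4, Sec. 10.6].

**(F2)** In a BSCC $B$ started at $s$, we have $\frac1n\log P_n\to g(B)$ almost surely. The values of $\log P_n$ at the visits to $s$ form a random walk with i.i.d. integrable steps of mean $g(B)/\theta(s)$. By the Chung–Fuchs theorem, a walk of mean zero almost surely visits every neighborhood of $0$ infinitely often [9, Ch. 5].

**(F3)** Let $\gamma$ be the largest gain of a BSCC within an EC $E$. The mean-payoff optimality equations [11, Ch. 9] give a real function $h$ such that, for all state-action pairs $(s,\alpha)$ of $E$,
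$$\log r(s)+\sum_t\Delta(s,\alpha,t)\,h(t)\le\gamma+h(s).$$

**(F4)** A non-negative supermartingale $Y_n$ converges almost surely to a finite limit $Y_\infty$, and $\mathbb E[Y_\infty]\le\mathbb E[Y_0]$. A martingale $M_n$ with bounded increments almost surely satisfies $M_n/n\to0$, and almost surely either has a finite limit or is unbounded below [9, Ch. 4].

### Comparison of Succinctly Represented Integers (CSRI)

CSRI asks whether $\prod_i a_i^{b_i}>\prod_j c_j^{d_j}$, for natural numbers written in binary [10]. Repeated squaring gives an arithmetic circuit of polynomial size for the difference. The sign of such a circuit is computable in polynomial space [1], so CSRI is in PSPACE.

## III. Markov Chains

**Theorem III.1 (Main result for MC).** *Consider a Markov chain with initial state $\hat s$ and positive rational rewards.*

1. *Both values of $\hat s$ are computable in polynomial time with a CSRI oracle. Hence they are computable in polynomial space, and in polynomial time if CSRI is in P.*
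2. *If the chain is almost surely absorbed, the two values agree and are computable in polynomial time.*

This section treats single BSCCs. The theorem then follows in Section IV-B, together with its counterpart for MDPs.

**Definition III.2.** A state $s$ of a BSCC $B$ is an *anchor of $B$*

- for $X=\overline{\mathrm{MR}}$, if $g(B)\ge0$;
- for $X=\underline{\mathrm{MR}}$, if $g(B)>0$ or every finite path in $B$ from $s$ has product at least $1$.

Staying in $B$ from an anchor loses nothing, and anchors are easy to recognize. Both proofs are in Appendix A.

**Lemma III.3.** *In a BSCC started at one of its anchors, $X\ge1$ almost surely.*

**Lemma III.4.** *The anchors of a given BSCC are computable in polynomial time with a CSRI oracle.*

## IV. Markov Decision Processes

**Theorem IV.1 (Main result for MDP).** *Consider an MDP with initial state $\hat s$ and positive rational rewards.*

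1. *Both values of $\hat s$ are computable in polynomial space.*
2. *If every scheduler almost surely reaches an absorbing state, the two values agree and are computable in polynomial time.*
3. *If the $\overline{\mathrm{MR}}$-value of $\hat s$ is finite, an MD-scheduler attains it. Finiteness cannot be dropped.*
4. *If the $\underline{\mathrm{MR}}$-value of $\hat s$ is finite, an MD-scheduler attains it.*
5. *For both objectives, deciding $v(\hat s)\ge\vartheta$ for a given $\vartheta\in\mathbb Q$ is in $\mathrm{NP}^{\mathrm{CSRI}}$, and thus in NP if CSRI is in P.*
6. *Given an absorbing state $t$, the supremum of $\mathbb E^\sigma_{\hat s}[\overline{\mathrm{MR}}]$ over the schedulers that almost surely reach $t$ is computable in polynomial time.*

Let $T$ be the set of *anchors*, that is, of states that are an anchor of some BSCC. We proceed in three steps.

*Step 1:* Paths that eventually avoid $T$ earn nothing.

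*Step 2:* The values are the least solution of the stopping constraints for $T$. This gives items 1, 2, and 5, as well as Theorem III.1.

*Step 3:* The same constraints yield optimal schedulers and shortest paths, which gives items 3, 4, and 6.

Proofs not given in this section are in Appendix B.

### A. Analysis of ECs

If a rescaled product converges to a positive number, then the rewards in the limit EC telescope. This produces anchors.

**Lemma IV.2.** *Consider a path with limit $E$. Suppose that, for some $y\colon S\to[0,\infty)$, the sequence $P_n\,y(s_n)$ converges to a positive real number. Then $E$ contains an anchor. If $X=\overline{\mathrm{MR}}$, every state of $E$ is an anchor.*

Step 1 follows by taking $y=e^h$, with $h$ from (F3).

**Lemma IV.3.** *Under any scheduler, $X=0$ on almost every path whose limit contains no anchor.*

### B. Characterization and Computation of the Values

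For $T'\subseteq S$, let $\mathrm C(T')$ be the following constraints on $x\colon S\to[0,\infty)$:
$$x(s)\ge1\quad(s\in T'),\qquad\quad x(s)\ge L_\alpha x(s)\quad(s\in S,\ \alpha\in A(s)).$$

**Theorem IV.4.** *If $v(\hat s)<\infty$, then $v$ is the componentwise least solution of $\mathrm C(T)$. Otherwise $\mathrm C(T)$ has no solution.*

*Proof.* If $v(\hat s)<\infty$, then $v$ is finite everywhere by (1) and propagation. It solves $\mathrm C(T)$ by (1) and Lemma III.3. Both claims therefore follow if every solution $x$ satisfies $v\le x$.

Fix a solution $x$, a scheduler, and a start state $s$. Put $Y_n=P_n\,x(s_n)$. Then
$$\mathbb E[Y_{n+1}\mid s_0\alpha_0\ldots s_n\alpha_n]=P_n\,L_{\alpha_n}x(s_n)\le Y_n .$$
By (F4), $Y_n$ almost surely has a finite limit $Y_\infty$, and
$$\mathbb E[Y_\infty]\le x(s).\tag{2}$$
It remains to show that $X\le Y_\infty$ almost surely.

Let $E$ be the limit of the path. By Lemma IV.3 we may assume that $E$ contains an anchor. At each visit to an anchor we have $P_n\le Y_n$. This happens infinitely often, which settles the case $X=\underline{\mathrm{MR}}$.

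Let $X=\overline{\mathrm{MR}}$. The function $x$ is positive on $E$, since a zero would propagate to the anchor. So if $Y_\infty=0$, then $P_n\to0$. If $Y_\infty>0$, then all states of $E$ are anchors by Lemma IV.2, and $P_n\le Y_n$ for all large $n$. In both cases $X\le Y_\infty$. ∎

Let $\mathrm{opt}(T')$ be the minimum of $x(\hat s)$ subject to $\mathrm C(T')$, or $\infty$ if there is no solution. It is non-decreasing in $T'$, and linear programming computes it in polynomial time [12]. Theorem IV.4 gives
$$v(\hat s)=\mathrm{opt}(T),$$
so the algorithms only have to find $T$.

*Proof of Theorem III.1 and of Theorem IV.1, items 1, 2, and 5.*

*Item 1 for chains.* A chain has at most $|S|$ BSCCs, found by graph search. Apply Lemma III.4 to each.

*Item 1 for MDPs.* Enumerate the MD-schedulers, reusing space, and mark the anchors of their BSCCs. The oracle queries are answered in polynomial space.

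*Item 2 for both models.* A scheduler can reach any BSCC with positive probability and stay there. By hypothesis, every BSCC is therefore a single absorbing state. So for both objectives, $T$ is the set of absorbing states with reward at least $1$.

*Item 5.* Guess at most $|S|$ BSCCs, and compute the set $T'$ of their anchors by Lemma III.4. Accept if $\mathrm{opt}(T')\ge\vartheta$. Every guess has $T'\subseteq T$, and hence $\mathrm{opt}(T')\le v(\hat s)$. Some guess has $T'=T$. ∎

### C. Scheduler Complexity

Given a solution $x$, call $\alpha\in A(s)$ *tight* if $x(s)=L_\alpha x(s)$. A path is tight if all its actions are. A least solution cannot be scaled down on any part of its support, and this forces tight paths to exist.

**Lemma IV.5.** *Let $x$ be the least solution of $\mathrm C(T')$. Every state $s$ with $x(s)>0$ has a tight path, possibly of length zero, to some $t\in T'$ with $x(t)=1$.*

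An optimal scheduler follows such paths and then stays in a suitable BSCC.

**Theorem IV.6.** *For either objective, if $v(\hat s)<\infty$, then some MD-scheduler attains $v(s)$ from every state $s$.*

Together with Example I.1, this proves items 3 and 4.

**Remark IV.7.** Randomization does not rescue the original item 3. Turn *quit* into a self-loop in Example I.1. The value is still $\infty$. A memoryless randomized scheduler either never bets and earns $1$, or almost surely loses some bet and earns $0$.

### D. Multiplicative Stochastic Shortest Path

*Proof of item 6.* Call a scheduler *proper* from a state if it almost surely reaches $t$ from there. The set $S'$ of states with a proper scheduler is computable in polynomial time [4, Sec. 10.6]. If $\hat s\notin S'$, report that no scheduler qualifies.

Otherwise, keep only $S'$ and the actions whose successors all lie in $S'$, and delete unreachable states. Proper schedulers almost surely use no deleted action. Let $w(s)$ be the supremum of $\mathbb E^\sigma_s[\overline{\mathrm{MR}}]$ over proper schedulers. If $r(t)<1$, then $w=0$. For $r(t)\ge1$ we show that
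$$w(\hat s)=\mathrm{opt}(\{t\}).$$

We have $w(t)\ge1$. Moreover $w$ satisfies (1), because any remaining action followed by proper schedulers is proper. So if $w(\hat s)$ is finite, then $w$ is finite by propagation and solves $\mathrm C(\{t\})$. This proves "$\ge$".

Conversely, let $x$ solve $\mathrm C(\{t\})$ and put $Y_n=P_n\,x(s_n)$. Inequality (2) used only the one-step constraints, so it holds here. On a path that reaches $t$, we have $P_n\le Y_n$ from then on. Hence $\overline{\mathrm{MR}}\le Y_\infty$ almost surely under every proper scheduler, and $w\le x$. ∎

If $w(\hat s)$ is finite, an optimal proper MD-scheduler is also computable in polynomial time; see the end of Appendix B.

## V. Conclusion

Once the anchors are known, maximizing an expected multiplicative reward is a stopping problem, solved by one linear program on the original MDP. CSRI is needed only to recognize anchors, and exhaustive search only to find their BSCCs. Neither is needed for absorbing models or for shortest paths. MD-schedulers attain all finite values, but they can miss infinite ones under both objectives.

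## Appendix

### A. Omitted Proofs for Markov Chains

*Proof of Lemma III.3.* Let $s$ be an anchor of $B$. If $g(B)>0$, then $P_n\to\infty$ almost surely by (F2). If all finite paths from $s$ have product at least $1$, the claim is immediate. The remaining case is $g(B)=0$ and $X=\overline{\mathrm{MR}}$. Here the random walk in (F2) has mean zero, so $\limsup_n\log P_n\ge0$ almost surely. ∎

*Proof of Lemma III.4.* Compute the stationary distribution $\theta$ by linear algebra. Write $\theta(s)=m_s/N$ with a common denominator $N$, and write $r(s)=p_s/q_s$. Then $g(B)$ has the sign of
$$\prod_s p_s^{m_s}-\prod_s q_s^{m_s},$$
which two oracle queries determine.

Some path in $B$ from $s$ has product below $1$ exactly if a simple path from $s$ or a simple cycle of $B$ does. The Bellman–Ford recurrence, with products in place of sums, tests this in $|S|$ rounds. Each number it handles is a product of at most $|S|$ rewards. ∎

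### B. Omitted Proofs for MDPs

*Proof of Lemma IV.2.* Every state of $E$ occurs infinitely often, so $y>0$ on $E$. The quotients $r(s_n)\,y(s_{n+1})/y(s_n)$ of consecutive terms tend to $1$. Every transition $(s,\alpha,t)$ of $E$ occurs infinitely often, so it satisfies $r(s)=y(s)/y(t)$. Thus every path in $E$ from a state $s$ to a state $t$ has product $y(s)/y(t)$.

Let $B$ be any BSCC within $E$. A state maximizing $y$ on $B$ is an anchor for $\underline{\mathrm{MR}}$. Also, $\log P_n$ is bounded in $B$, so $g(B)=0$ by (F2). Hence all states of $B$ are anchors for $\overline{\mathrm{MR}}$. Finally, every state of $E$ lies in such a $B$. ∎

*Proof of Lemma IV.3.* There are finitely many ECs, so it suffices to treat one EC $E$ without anchors. Take $\gamma$ and $h$ from (F3), and set $h=0$ outside $E$. By Definition III.2 we have $\gamma\le0$, and $\gamma<0$ if $X=\overline{\mathrm{MR}}$. Define
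$$Z_n=\log P_n+h(s_n),\qquad M_n=\sum_{k<n}\Big(h(s_{k+1})-\sum_t\Delta(s_k,\alpha_k,t)\,h(t)\Big),$$
and let $D_n=Z_n-M_n$. Under any scheduler, $M_n$ is a martingale with bounded increments.

Consider a path with limit $E$ on which the conclusions of (F4) hold for $M_n$. For all large $n$, the pair $(s_n,\alpha_n)$ belongs to $E$, and so
$$D_{n+1}-D_n=\log r(s_n)+\sum_t\Delta(s_n,\alpha_n,t)\,h(t)-h(s_n)\le\gamma .$$

If $\gamma<0$, then $M_n/n\to0$ gives $Z_n\to-\infty$. Hence $P_n\to0$.

If $\gamma=0$, then $X=\underline{\mathrm{MR}}$. Suppose that $X>0$, so that $Z_n$ is bounded below. Since $D_n$ is eventually non-increasing, $M_n=Z_n-D_n$ is bounded below and therefore converges. Then $D_n=Z_n-M_n$ is bounded below and converges too. Thus $e^{Z_n}=P_n\,e^{h(s_n)}$ converges to a positive real number. By Lemma IV.2, $E$ contains an anchor, a contradiction. ∎

*Proof of Lemma IV.5.* Let $W$ be the set of states without such a path. Multiply $x$ by $1-\varepsilon$ on $W$. For small $\varepsilon>0$, all constraints remain true:

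- At a state outside $W$, the left side is unchanged and the right side does not grow.
- A tight action at a state of $W$ has all its successors in $W$, so both sides are scaled equally.
- Every other constraint at a state of $W$ was strict. This includes $x(s)\ge1$ for $s\in T'\cap W$.

Since $x$ is the least solution, it must vanish on $W$. ∎

*Proof of Theorem IV.6.* By Theorem IV.4, $v$ is the least solution of $\mathrm C(T)$, and tightness refers to $v$. Let $S_+=\{s: v(s)>0\}$. We may assume $S_+\neq\emptyset$, since otherwise every scheduler is optimal.

*Where to stay.* For each $t\in T$ with $v(t)=1$, choose a BSCC $B_t$ with anchor $t$. Let $u_t$ be the value function of the chain $B_t$. On $B_t$, the function $d=v-u_t$ is non-negative and satisfies $d(s)\ge L_\alpha d(s)$ for the actions of $B_t$. Lemma III.3 gives $d(t)=0$, so $u_t=v$ on $B_t$ by propagation. In particular, the actions of $B_t$ are tight. Moreover $B_t$ lies in $S_+$, since a zero of $v$ would propagate to $t$.

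Choose a maximal family of these BSCCs with pairwise disjoint state sets, and let $U$ be the union of these sets. Every $B_t$ meets $U$. By Lemma IV.5, every state of $S_+$ therefore has a tight path to $U$. Such paths stay in $S_+$, again by propagation.

*The scheduler.* On $U$, let $\sigma$ follow the chosen BSCCs. On $S_+\setminus U$, let it play the first action of a shortest tight path to $U$. Elsewhere it plays any fixed action. Then $\sigma$ is tight on $S_+$. By induction on the distance, every state of $S_+$ has a path to $U$ that follows $\sigma$ and stays in $S_+$.

*Optimality.* The value $u$ of $\sigma$ satisfies $u\le v$, with equality on $U$. Let $\lambda$ be the minimum of $u/v$ on $S_+$. The function $e=u-\lambda v$ is non-negative on $S$ and vanishes at some state of $S_+$. It satisfies $e(s)=L_{\sigma(s)}e(s)$ on $S_+$, so this zero propagates to a state of $U$. There $e=(1-\lambda)v$ and $v>0$. Hence $\lambda=1$, and $u=v$. ∎

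*Optimal schedulers for Section IV-D.* Work in the pruned MDP and suppose that $w(\hat s)<\infty$, so that $r(t)\le1$. If $r(t)<1$, all proper schedulers are optimal, and following shortest paths to $t$ gives one.

If $r(t)=1$, then $w$ is positive and is the least solution of $\mathrm C(\{t\})$. It is found by minimizing $\sum_s x(s)$. By Lemma IV.5, every state has a tight path to $t$. The MD-scheduler that follows shortest tight paths is proper, because $t$ is absorbing and reachable under it from every state. The optimality argument above, with $w$ in place of $v$ and $U=\{t\}$, shows that it attains $w$. ∎
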